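\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eop}{\hspace*{\fill}$\Box$\smallskip}

\numberwithin{equation}{section}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}{\sc Lemma}[section]

\begin{document}

\begin{center}
{\LARGE\bf Repeated averaging and patch frequencies\\[1mm]
of repetitive Delone sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\paragraph{Abstract.}
Lagarias and Pleasants proved that a Delone set in $\RR^n$ which is
linearly repetitive or densely repetitive has strict uniform patch
frequencies, and that in the linear case the frequencies converge at a
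power rate whose exponent depends only on the set. We give a short
elementary proof of the whole theorem. Under either hypothesis, averaging
a locally defined function over balls of a suitable radius reduces its
oscillation by a fixed factor, with no error term. The average is again
locally defined, so the operation can be repeated. This yields the
existence of the frequencies, their positivity and the rate together.

\section{Introduction}

In a periodic crystal every finite configuration of atoms occurs with a
definite positive frequency. An aperiodic set may lack this property, even
when each of its configurations recurs with bounded gaps. Lagarias and
Pleasants \cite{LP03} showed that the property is restored if the gaps are
small enough, in either of two senses. The purpose of this paper is to
give a simpler proof of their result.

We keep their terminology. The closed ball with center $\bt$ and radius
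$T$ is written $B(\bt;T)$, and its volume is $\kappa_nT^n$.

\paragraph{Definition 1.1.}
A set $X\subset\RR^n$ is a {\em Delone set} if, for some $r,R>0$, no open
ball of radius $r$ holds two points of $X$ and no closed ball of radius
$R$ misses $X$. In particular, distinct points of $X$ are at least $2r$
apart.

\paragraph{Definition 1.2.}
For $\bx\in X$ we call $\sP=(X-\bx)\cap B(\bo;T)$ a {\em $T$-patch} of
$X$, and we call $\bx$ a {\em center} of $\sP$. The set of all $T$-patches
is $\sA_X(T)$, and $N_X(T)$ is its cardinality.

\paragraph{Definition 1.3.}
Let $M_X(T)$ be the least $M$ for which every closed ball of radius $M$
contains a center of each $T$-patch. The set $X$ is {\em repetitive} if
$M_X(T)$ is finite for all $T>0$, in which case so is $N_X(T)$.
A repetitive set is {\em linearly repetitive} if $M_X(T)=O(T)$, and
{\em densely repetitive} if $M_X(T)=O(N_X(T)^{1/n})$, as $T\to\infty$.
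\medskip

The main theorem of \cite{LP03}, Theorem~6.1 there, says that under either
growth condition the number of centers of a given patch per unit volume,
in a ball of radius $U$, tends to a positive limit as $U\to\infty$,
uniformly in the position of the ball. For linearly repetitive sets the
error is $O(U^{-\delta})$, with $\delta>0$ independent of the patch.

In \S2 we show that averaging over balls contracts the oscillation of
locally defined functions. One argument covers both growth conditions.
In \S3 we apply this repeatedly to a patch count and obtain the theorem,
stated as Theorem~\ref{main}. The proof uses only the definitions above
and elementary properties of the integral.

We finish this introduction by describing the earlier proofs and what is
taken from them. The proof in \cite[\S\S5--6]{LP03} partitions large boxes
into smaller ones, some in prescribed positions, and carries a surface
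error from each scale to the next. Dense repetitivity needs a second
argument, involving a median over all patches and the selection of well
separated cubes. A last step passes from boxes to balls. Smilansky and
Solomon \cite{SS} adapt the linear part of that proof to sets of infinite
local complexity. Damanik and Lenz \cite{DL01} use box partitions to prove
a subadditive ergodic theorem, which gives the linear case without a rate;
their approach is extended in \cite{FR14,BHP}. Aliste-Prieto and Coronel
\cite{AC11} recover the rate for aperiodic linearly repetitive sets by
constructing a tower system on the hull and estimating the mixing of an
associated Markov chain. Lenz \cite{Len04} proved that aperiodic linearly
repetitive sets are densely repetitive; we do not need this.

The idea that recurring patches fill a fixed proportion of every large
region, and so force upper and lower densities together, is due to
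Lagarias and Pleasants. The contraction in \S2 is Doeblin's classical
argument for Markov chains \cite{Doe38}, and in this respect our proof is
closest to \cite{AC11}. Our local functions are a measurable version of
the pattern-equivariant functions of Kellendonk and Putnam
\cite{Kel03,KP06}, and the final comparison of a count with a smoothed
count is a standard device in lattice point problems. The simplification
comes from applying each new average to the {\em previous average} rather
than to the original count. No partition of space is then required, and
the boundary of a region has to be considered only once, at the end.
We do not treat the more general `weight distributions' of
\cite[\S5]{LP03}, which the theorem does not require.

\section{Averages of local functions on repetitive sets}

In this section we prove the one estimate on which the theorem depends.

\paragraph{Definition 2.1.}
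A bounded Borel function $g:\RR^n\to\RR$ is {\em $T$-local} on $X$ if
$g(\bt)$ depends only on the set $(X-\bt)\cap B(\bo;T)$. Its
{\em oscillation} is $\osc g=\sup g-\inf g$, and its {\em average} at
radius $W>0$ is the function
$$
A_Wg(\bt)=\frac{1}{\kappa_nW^n}\int_{B(\bo;W)}g(\bt+\bs)\,d\bs .
$$

If $\|\bs\|\le\rho$ then $B(\bs;T)\subseteq B(\bo;T+\rho)$. So for a
$T$-local function $g$,
\begin{equation}\label{local}
(X-\bt)\cap B(\bo;T+\rho)\quad\mbox{determines}\quad g(\bt+\bs)
\quad\mbox{for all }\|\bs\|\le\rho .
\end{equation}
Taking $\rho=W$ shows that $A_Wg$ is $(T+W)$-local. Clearly also
$\inf g\le A_Wg\le\sup g$.

\begin{Lemma}\label{contract}
Let $X$ be linearly or densely repetitive. There are constants
$\theta\in(0,1)$ and $T_*>0$, depending only on $X$, such that for each
$T\ge T_*$ there is a radius $W=W(T)>0$ with
$$
\osc A_Wg\le\theta\osc g\quad\mbox{for every $T$-local function }g.
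$$
In the linearly repetitive case we can also arrange that
$T+W\le\lambda T$, where $\lambda>1$ depends only on $X$.
\end{Lemma}

\paragraph{Proof.}
Choose $C,T_*>0$ so that, for all $T\ge T_*$, we have $M_X(T)\le CT$ in
the linear case and $M_X(T)\le CN_X(T)^{1/n}$ in the dense case.
Given $T\ge T_*$, we shall use $m$ balls of radius $\rho$, where
$$
(m,\rho)=\begin{cases}
(1,\,T)&\mbox{in the linear case},\\
(N_X(T+r),\,r)&\mbox{in the dense case}.
\end{cases}
$$
Put
$$
W=M_X(T+\rho)+\rho,\qquad c=m(\rho/W)^n .
$$
In the linear case $W\le(2C+1)T$, so $c\ge(2C+1)^{-n}$ and we can take
$\lambda=2C+2$. In the dense case $W\le(C+r)m^{1/n}$, so
$c\ge(r/(C+r))^n$. Define $\theta$ by letting $1-\theta$ be the relevant
lower bound for $c$.

Fix $m$ distinct $(T+\rho)$-patches. Given $\bt\in\RR^n$, choose a center
of each of them in $B(\bt;M_X(T+\rho))$, and let $E_\bt$ be the union of
the open balls of radius $\rho$ about these centers. These balls lie in
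$B(\bt;W)$. They are disjoint, because either there is only one of them,
or $\rho=r$ and their centers are distinct points of $X$. Thus $E_\bt$
fills exactly the proportion $c$ of $B(\bt;W)$.

By (\ref{local}), the integral of a $T$-local function $g$ over one of
these balls depends only on the patch at its center. Hence the number
$$
a=\frac{1}{\kappa_nW^n}\int_{E_\bt}g
$$
does not depend on $\bt$. Bounding $g$ trivially on the rest of
$B(\bt;W)$ gives
$$
a+(1-c)\inf g\;\le\;A_Wg(\bt)\;\le\;a+(1-c)\sup g
\quad\mbox{for all }\bt .
$$
Therefore $\osc A_Wg\le(1-c)\osc g\le\theta\osc g$.\eop

\section{Uniform patch frequencies}

We now apply Lemma~\ref{contract} to the function that counts the
occurrences of a patch.

\paragraph{Definition 3.1.}
For a patch $\sP$ of $X$, let $n_\sP(D)$ be the number of centers of $\sP$
in the bounded set $D$. We say that $X$ has {\em strict uniform patch
frequencies} if for each patch $\sP$ of $X$ there is a number $f(\sP)>0$
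with
\begin{equation}\label{freq}
\frac{n_\sP(B(\bt;U))}{\kappa_nU^n}=f(\sP)+o(1)
\quad\mbox{as $U\to\infty$, uniformly in }\bt\in\RR^n .
\end{equation}

\begin{Theorem}[Lagarias and Pleasants]\label{main}
Every linearly repetitive or densely repetitive Delone set $X$ in $\RR^n$
has strict uniform patch frequencies. If $X$ is linearly repetitive, there
is a $\delta=\delta(X)>0$ such that, for every patch $\sP$, the error in
{\rm(\ref{freq})} is $O(U^{-\delta})$ uniformly in $\bt$. The implied
constant may depend on $\sP$.
\end{Theorem}

\paragraph{Proof.}
Let $\sP$ be an $S$-patch and let $Y\subseteq X$ be its set of centers.
With the notation of Lemma~\ref{contract}, put
$$
W_0=\max(M_X(S),T_*),\qquad T_0=S+W_0,\qquad
g_0(\bt)=\frac{n_\sP(B(\bt;W_0))}{\kappa_nW_0^n}.
$$
The function $g_0$ is bounded, since $X$ is uniformly discrete. It is
$T_0$-local, since $(X-\bx)\cap B(\bo;S)$ determines whether $\bx\in Y$.
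Also $\inf g_0>0$, since every closed ball of radius $W_0$ meets $Y$.
Define recursively
$$
W_{k+1}=W(T_k),\qquad T_{k+1}=T_k+W_{k+1},\qquad g_{k+1}=A_{W_{k+1}}g_k .
$$
Then $g_k$ is $T_k$-local for every $k$. The intervals
$[\inf g_k,\sup g_k]$ are nested, and by Lemma~\ref{contract} their
lengths are at most $\epsilon_k=\theta^k\osc g_0$. So they have a common
point $f\ge\inf g_0>0$, and
\begin{equation}\label{flat}
f-\epsilon_k\le g_k\le f+\epsilon_k\quad\mbox{on }\RR^n .
\end{equation}

It remains to compare $n_\sP$ with $g_k$. Let $\phi_k$ be the convolution
of the uniform probability densities on the balls
$B(\bo;W_0),\ldots,B(\bo;W_k)$. It is a probability density that vanishes
outside $B(\bo;T_k)$, and by construction
$$
g_k(\bs)=\sum_{\by\in Y}\phi_k(\bs-\by).
$$
In other words, $g_k$ is obtained by spreading a unit mass from each point
of $Y$ over a distance at most $T_k$. Let $U\ge T_k$. All the mass in
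$B(\bt;U-T_k)$ comes from points in $B(\bt;U)$, and all the mass from
points in $B(\bt;U)$ lies in $B(\bt;U+T_k)$. Hence
\begin{equation}\label{sandwich}
\int_{B(\bt;U-T_k)}g_k\;\le\;n_\sP(B(\bt;U))\;\le\;\int_{B(\bt;U+T_k)}g_k .
\end{equation}
Insert (\ref{flat}), divide by $\kappa_nU^n$, and use
$|(1\pm u)^n-1|\le2^nu$ with $u=T_k/U\le1$. This gives
\begin{equation}\label{error}
\left|\frac{n_\sP(B(\bt;U))}{\kappa_nU^n}-f\right|
\le\epsilon_k+2^n(f+\epsilon_0)\frac{T_k}{U}
\quad\mbox{for all $\bt$ and all }U\ge T_k .
\end{equation}
Letting first $U$ and then $k$ tend to infinity proves (\ref{freq}), with
$f(\sP)=f>0$.

In the linear case $T_k\le\lambda^kT_0$. Given $U\ge T_0$, choose $k\ge0$
with
$$
(\lambda/\theta)^k\le U/T_0<(\lambda/\theta)^{k+1}.
$$
The first inequality gives $T_k/U\le\theta^k\le1$, so (\ref{error})
applies and its right-hand side is $O(\theta^k)$. The second gives
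$\theta^{k+1}<(U/T_0)^{-\delta}$, where
$$
\delta=\frac{\log(1/\theta)}{\log(\lambda/\theta)}>0 .
$$
So the error is $O(U^{-\delta})$, and $\delta$ depends only on $X$.\eop

The consequences drawn in \cite[\S6]{LP03} follow as they do there: the
dynamical system of $X$ is strictly ergodic (see
\cite[Theorem~2.7]{LMS02}), and $X$ is diffractive in the sense of Hof
\cite{Hof95}.

\paragraph{Remarks.}
The proof allows some variations at little cost.

1. The formula displayed in \cite[Definition~6.1]{LP03} counts the points
$\bx$ with $\sP+\bx\subseteq X$, without asking that the patches agree
exactly. The proof applies word for word to this set $Y$. We used only
that $Y\subseteq X$, that $Y$ contains the centers of $\sP$, and that
$(X-\bx)\cap B(\bo;S)$ determines whether $\bx\in Y$.

2. The inequality (\ref{sandwich}) holds equally for concentric cubes of
half-sides $U-T_k$, $U$ and $U+T_k$. So the theorem holds for cubes, with
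the same $f(\sP)$ and the same $\delta$.

3. The proof of Lemma~\ref{contract} uses the bound on $M_X$ only at the
radius $T+\rho$. Since a $T$-local function is $T'$-local for all
$T'\ge T$, we may enlarge $T_k$ before each step of the recursion. Hence,
for repetitive $X$, (\ref{freq}) still follows if one of the two growth
conditions holds merely along a sequence of radii tending to infinity.

4. Suppose that $M_X(T)=O(T(\log T)^{1/n})$, as in
\cite[Theorem~5.3]{LP03}. Run the recursion with $(m,\rho)=(1,T_k)$,
starting from a large $T_0$, and write $\ell_k=\log T_k$. Step $k$
contracts the oscillation by a factor $1-c_k$, where $1/c_k=O(\ell_k)$,
and $\ell_{k+1}=\ell_k+O(\log\ell_k)$. The last relation gives first
$\ell_k=O(k^2)$ and then, on substituting back, $\ell_k=O(k\log k)$.
Thus $\sum c_k=\infty$, so $\osc g_k\to0$, and (\ref{freq}) follows from
(\ref{error}) with $\epsilon_k=\osc g_k$.

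\end{document}
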